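# Nonparametric Bayesian adaptation with a single prior

Claude

*Autonomous unpublished manuscript*

**Abstract:** We ask which adaptive rates of estimation can be attained by the posterior distribution of a prior that does not depend on the sample size. The data are a random sample from a density in an arbitrary $L_1$-compact model, and the loss is any continuous semimetric. The rate may depend on the true density, subject to a regularity condition that covers the usual polynomial and logarithmic scales. We prove that some prior has a posterior contracting at this rate with polynomial tails, uniformly in the density and the sample size, if and only if some sequence of estimators attains the rate in a moment of positive order. No entropy or likelihood ratio condition is needed, and no logarithmic factor is lost. Under a local testing lower bound, the prior can be chosen so that its credible balls, enlarged by a factor 7, are honest confidence sets wherever the rate can be read off from the data. For rates that do not depend on the density, one prior serves countably many losses at once. Examples show that neither compactness nor the moment condition can be omitted.

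## 1. Introduction

An adaptive estimator attains the best rate for each of a collection of models without being told which model is correct. The Bayesian route to adaptation is to mix priors on the separate models. Ghosal, Lember and van der Vaart [2008] gave general conditions under which this succeeds. Their theorem requires an entropy bound, three comparisons of prior masses, and a distance bounded by the Hellinger distance. Their adaptive log spline priors change with the sample size, and for the most natural of these the rate they obtain has an extra logarithmic factor. One would like to know whether such restrictions belong to particular priors and proofs, or to the Bayesian method itself.

Let $X^n=(X_1,\dots,X_n)$ be a random sample from a density $p_0$ in a model $\mathcal P$. A prior $\Pi$ on $\mathcal P$ has marginal density and posterior

$$
m_\Pi^n=\int\prod_{i=1}^n p(X_i)\,d\Pi(p),\qquad
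\Pi(U\mid X^n)=\frac1{m_\Pi^n}\int_U\prod_{i=1}^n p(X_i)\,d\Pi(p). \tag{1.1}
$$

A problem of adaptation is described by a loss $d$ and numbers $\varepsilon_n(p_0)$, the accuracy required when the truth is $p_0$. We seek one prior whose posterior concentrates within distance of order $\varepsilon_n(p_0)$ of $p_0$, for all $p_0$ and all $n$.

Our main result, Theorem 2.1, shows that in a compact model such a prior exists exactly when estimators with this accuracy exist. Adaptive risk bounds for the supremum norm, for functionals or for inverse problems thus become theorems about the ordinary posterior of a fixed prior. Theorem 3.1 shows that the same prior can also be made to quantify its uncertainty correctly.

Keeping the prior fixed is a real restriction. Only for a fixed prior does the posterior at time $n+1$ arise from that at time $n$ by Bayes' rule. Moreover, Example 5.2 exhibits a rate that is attained by a sequence of priors $\Pi_n$ and by no single prior. There is therefore no general way to combine solutions for separate sample sizes.

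Hoffmann, Rousseau and Schmidt-Hieber [2015, Question (I)] ask for a generic prior with adaptive minimax contraction for a given experiment and loss. Their answer uses $n$-dependent sieves and conditions on likelihood ratios. Gao and Zhou [2016] ask whether logarithmic factors are intrinsic to Bayesian adaptation. They remove them with a fixed prior for Sobolev balls and Hellinger-type losses; in density estimation they require a log density of smoothness above $1/2$. Ritov, Bickel, Gamst and Kleijn [2014] show that a uniformly $\sqrt n$-consistent estimator forces $\sqrt n$-contraction at almost every parameter under the prior, and stress that the exceptional set can be large. Ryabko [2017] proves that Bayesian mixtures are universal for prediction under asymptotic average logarithmic loss. Coverage of adaptive credible balls was established for Gaussian priors by Szabó, van der Vaart and van Zanten [2015], and for sieve priors, after enlargement by a factor of order $\sqrt{\log n}$, by Rousseau and Szabó [2020].

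Several ideas in the proof have precedents. Müller and Norets [2016] and Duanmu, Roy and Smith [2023] obtain priors with frequentist coverage at one given sample size from fixed point arguments. Transferring the accuracy of an estimator to the posterior, on average under the prior, goes back to Doob [1949]. We also compare successive estimators, as in Lepski [1990], and use penalized near-maximizers, as in Ekeland [1974]. The new ingredient is Lemma 6.1. It shows that every finitely supported prior has a support point at which its posterior behaves well at all sample sizes simultaneously, at the rate belonging to that point.

Our results are existence theorems. The prior depends on the loss and on the estimators, and we give no algorithm for computing it.

Sections 2 and 3 state the main results. Section 4 applies them to Hölder densities, and Section 5 contains two counterexamples. The main theorems are proved in Section 6, with a continuity lemma left to Section 7.

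### 1.1. Notation

The model $\mathcal P$ consists of probability densities relative to a $\sigma$-finite measure $\mu$, in versions for which $(x,p)\mapsto p(x)$ is measurable. **Except in Example 5.1, $\mathcal P$ is compact in $L_1(\mu)$.** Priors are Borel probability measures on $\mathcal P$. The law with density $p$ is $P$, and $P^nY$ is the expectation of a statistic $Y$. When a theorem asserts the existence of a prior, it also asserts that $m_\Pi^n>0$ almost surely under every $p\in\mathcal P$, so that (1.1) is defined.

The loss $d$ is a semimetric on $\mathcal P$ that is continuous for the $L_1$-topology. Continuity is automatic if uniformly consistent estimators exist, because $\|P^n-Q^n\|_1\le n\|p-q\|_1$. We write $B(f,b)=\{p\in\mathcal P:d(p,f)<b\}$ for $f\in\mathcal P$.

Estimators take values in $\mathcal P$. An estimator with values elsewhere can be replaced by an almost nearest point of $\mathcal P$, which changes rates only by a constant. The symbol $\lesssim$ denotes inequality up to a constant factor.

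## 2. Adaptation

Call $\varepsilon_n(p)$ a *regular rate* if $\varepsilon_1(p)=1$, the map $n\mapsto\varepsilon_n(p)$ is nonincreasing, and there are a constant $D$ and integers $1=n_0<n_1<\cdots$ with $n_{k+1}\ge 2n_k$ such that

$$
2\le\frac{\varepsilon_{n_k}(p)}{\varepsilon_{n_{k+1}}(p)}\le D,\qquad k\ge0,\quad p\in\mathcal P. \tag{2.1}
$$

For instance, $\varepsilon_n(p)=\delta_n^{r(p)}$ is regular if $r$ is bounded away from zero and infinity and $\delta_n$ is $1/n$, $\log(en)/n$ or $1/\log(en)$. The rate need not be continuous, or even measurable, in $p$.

**Theorem 2.1.** *For a regular rate the following statements are equivalent.*

*(i) There exist estimators $T_n=T_n(X^n)$ and $q>0$ such that*

$$
\sup_n\ \sup_{p\in\mathcal P}\ P^n\Big(\frac{d(T_n,p)}{\varepsilon_n(p)}\Big)^q<\infty. \tag{2.2}
$$

*(ii) There exist a prior $\Pi$ and constants $C,\tau>0$ such that, for all $n\ge1$, $p_0\in\mathcal P$ and $x>0$,*

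$$
P_0^n\,\Pi\big(p:d(p,p_0)>x\,\varepsilon_n(p_0)\mid X^n\big)\le Cx^{-\tau}. \tag{2.3}
$$

In particular, the posterior mass outside radius $M_n\varepsilon_n(p_0)$ tends to zero for every $M_n\to\infty$, uniformly in $p_0$. The exponent $\tau$ that we obtain is smaller than $q$. For a collection of models the theorem takes the following form.

**Corollary 2.1.** *Let $\mathcal P=\bigcup_{\alpha\in A}\mathcal P_\alpha$ for an arbitrary set $A$, and let the rates $\varepsilon_{n,\alpha}$ be regular with common $D$ and $(n_k)$. Suppose that estimators satisfy $P^nd^q(T_n,p)\lesssim\varepsilon_{n,\alpha}^q$ for some $q>0$, uniformly in $n$, $\alpha$ and $p\in\mathcal P_\alpha$. Then one prior satisfies (2.3) with rate $\varepsilon_{n,\alpha}$, for every $\alpha\in A$ and $p_0\in\mathcal P_\alpha$.*

*Proof.* The rate $\varepsilon_n(p)=\inf\{\varepsilon_{n,\alpha}:p\in\mathcal P_\alpha\}$ is regular and satisfies (2.2). ∎

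The models need not be nested. If they are Borel sets and $A$ is countable, then the prior can be written in hierarchical form $\sum_\alpha\lambda_\alpha\Pi_\alpha$, with neither the weights nor the components depending on $n$.

When the rate does not depend on $p$, neither the moment condition nor the lower bound in (2.1) is needed, and many losses can be treated together.

**Theorem 2.2.** *Let $d_1,d_2,\dots$ be continuous semimetrics. For each $k$ let $\delta_{n,k}>0$ be nonincreasing in $n$, with $\sup_n\delta_{n,k}/\delta_{2n,k}<\infty$. Suppose that for each $k$ there are estimators $T_{n,k}$ with*

$$
\lim_{x\to\infty}\ \sup_{n,p}\ P^n\big(d_k(T_{n,k},p)>x\delta_{n,k}\big)=0.
$$

*Then there exists one prior $\Pi$ such that, for every $k$,*

$$
\lim_{x\to\infty}\ \sup_{n,p_0}\ P_0^n\,\Pi\big(p:d_k(p,p_0)>x\delta_{n,k}\mid X^n\big)=0.
$$

Some limit on the number of losses is to be expected. Ritov et al. [2014] show, in the white noise model, that no prior estimates all bounded linear functionals at the $\sqrt n$-rate.

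## 3. Credible Balls

Honest confidence sets of adaptive size do not exist in general (Low [1997]), so coverage can be required only on a subset $\mathcal Q\subset\mathcal P$. Let $\varepsilon_n(p)$ be a regular rate, and suppose that the estimators come with estimated radii $R_n=R_n(X^n)\ge0$ such that, for some $q>0$,

$$
\sup_n\ \sup_{p\in\mathcal P}\ P^n\Big(\frac{d(T_n,p)+R_n}{\varepsilon_n(p)}\Big)^q<\infty. \tag{3.1}
$$

We say that the rate is *visible* on $\mathcal Q$ if

$$
\lim_{\eta\downarrow0}\ \limsup_{n\to\infty}\ \sup_{p\in\mathcal Q}P^n\big(R_n<\eta\varepsilon_n(p)\big)=0. \tag{3.2}
$$

A rate that does not depend on $p$ is visible on all of $\mathcal P$, with $R_n=\varepsilon_n$.

We say that the rate is *locally sharp* on $\mathcal Q$ if for every $\delta>0$ there is $\eta>0$ with the following property. For all large $n$ and all $p_0\in\mathcal Q$, the law $P_0^n$ is within total variation distance $\delta$ of the convex hull of

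$$
\big\{P_1^n:\ p_1\in\mathcal P,\ \ d(p_1,p_0)\ge\eta\varepsilon_n(p_0),\ \ \varepsilon_n(p_1)\le\varepsilon_n(p_0)/\eta\big\}. \tag{3.3}
$$

This is the usual form of a lower bound by testing. Finally, a ball is *$\gamma$-credible* if its posterior mass given $X^n$ exceeds $1-\gamma$.

**Theorem 3.1.** *Under (3.1) there exists a prior that satisfies (2.3) and has the following properties for every set $\mathcal Q$ on which the rate is visible.*

*(i) For all $\delta,\eta>0$ there is $\gamma>0$ such that*

$$
\liminf_{n\to\infty}\inf_{p_0\in\mathcal Q}P_0^n\big(d(f,p_0)\le6b+\eta\varepsilon_n(p_0)\text{ for every $\gamma$-credible ball }B(f,b)\big)\ge1-\delta.
$$

*(ii) If the rate is also locally sharp on $\mathcal Q$, then for every $\delta>0$ there is $\gamma>0$ such that*

$$
\liminf_{n\to\infty}\inf_{p_0\in\mathcal Q}P_0^n\big(p_0\in B(f,7b)\text{ for every $\gamma$-credible ball }B(f,b)\big)\ge1-\delta.
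$$

By (2.3) there are $\gamma$-credible balls of radius $O_P(\varepsilon_n(p_0))$, uniformly over the whole model, so these confidence sets have adaptive size. The level $\gamma$ does not depend on $n$, but we do not claim that it equals $\delta$.

For a locally sharp rate, visibility is necessary for $(T_n,R_n)$ itself to yield honest confidence balls. Indeed, suppose that $d(T_n,p)\le xR_n$ with probability at least $1-\delta$ for $p=p_0$ and for the alternatives in (3.3). Then the event $\{d(T_n,p_0)\le xR_n<\eta\varepsilon_n(p_0)/2\}$ has probability at most $\delta$ under each alternative. Hence $P_0^n(xR_n<\eta\varepsilon_n(p_0)/2)\le3\delta$.

Local sharpness fails when testing is much easier than estimation, as for the $L_2$-distance on smoothness classes. In that case only (i) applies.

## 4. Hölder Densities

Let $\psi_{lk}$, for $l\ge0$ and $0\le k<2^l$, be periodized Daubechies wavelets on $[0,1)$. With the constant function they form an orthonormal basis. Each $\psi_{lk}$ is supported on an arc of length $\lesssim2^{-l}$, and $\sum_k|\psi_{lk}|\lesssim2^{l/2}$. Fix $L,\underline\beta>0$ and put

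$$
w_l(p)=2^{l/2}\max_k\Big|\int p\,\psi_{lk}\Big|,\qquad
\mathcal P_\beta=\big\{\text{densities }p:\ w_l(p)\le L2^{-l\beta}\text{ for all }l\big\}.
$$

For $\beta$ below the regularity of the wavelets this is a Hölder–Zygmund ball. The model $\mathcal P=\mathcal P_{\underline\beta}$ is compact in the supremum norm, and its members may have zeros.

Let $\mathcal Q(\kappa,\bar\beta)$ be the set of densities $p\ge\kappa>0$ such that, for some $\beta\in[\underline\beta,\bar\beta]$ and all $l$,

$$
w_l(p)\le(1-\kappa)L2^{-l\beta},\qquad \max_{m\ge l}w_m(p)\ge\kappa2^{-l\beta}.
$$

The last inequality is a self-similarity condition of the type used by Giné and Nickl [2010].

**Theorem 4.1.** *Let $d$ be the supremum distance. There is a prior on $\mathcal P$ that satisfies (2.3) with rate*

$$
\varepsilon_{n,\beta}=\big(\log(en)/n\big)^{\beta/(2\beta+1)}
$$

*for all real $\beta\ge\underline\beta$ and all $p_0\in\mathcal P_\beta$. The same prior has the coverage property of Theorem 3.1(ii) on every set $\mathcal Q(\kappa,\bar\beta)$.*

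*Proof.* We apply Theorem 3.1 with $\varepsilon_n(p)=\inf\{\varepsilon_{n,\beta}:p\in\mathcal P_\beta\}$. Let $t_l=K\sqrt{2^l\log(en)/n}$ for a large constant $K\ge L$. The weighted geometric mean $(t_l^{2\beta}2^{-l\beta})^{1/(2\beta+1)}$ is of order $\varepsilon_{n,\beta}$, so

$$
\min(t_l,2^{-l\beta})\lesssim\varepsilon_{n,\beta}\lesssim\max(t_l,2^{-l\beta}). \tag{4.1}
$$

By Bernstein's inequality there is an event $\Omega_n$ of probability at least $1-n^{-2}$ on which all empirical coefficients at levels with $2^l\le n/\log(en)$ have error at most $2^{-l/2}t_l$. Let $J$ be the largest such level at which the empirical version of $w_l$ exceeds $2t_l$, with $J=0$ if there is none. Let $T_n$ be the empirical wavelet series up to level $J$, and let $R_n=t_J$.

On $\Omega_n$ either $J=0$ or $t_J\le w_J(p)$, and $w_l(p)\le3t_l$ for every $l>J$. For $p\in\mathcal P_\beta$, (4.1) then gives

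$$
\|T_n-p\|_\infty+R_n\lesssim t_J+\sum_{l>J}\min(3t_l,L2^{-l\beta})\lesssim\varepsilon_{n,\beta}.
$$

Off $\Omega_n$ the left side is $\lesssim n$. Thus (3.1) holds with $q=1$.

Now let $p\in\mathcal Q(\kappa,\bar\beta)$ have exponent $\beta$. Then $\varepsilon_n(p)=\varepsilon_{n,\beta}$, and the maximum over $m\ge l$ is attained at some $m\le l+l_0$, for a constant $l_0$. Take the largest $l$ with $\kappa2^{-l\beta}>3t_{l+l_0}$. On $\Omega_n$ we have $J\ge l$, and maximality gives $t_l\gtrsim2^{-l\beta}$. Hence $R_n\gtrsim\varepsilon_{n,\beta}$ by (4.1), and the rate is visible.

For local sharpness take the smallest $l$ with $2^{-l\beta}\le\varepsilon_{n,\beta}$, and $N\gtrsim2^l$ wavelets of this level with disjoint supports. For a small constant $\lambda$ and large $n$, the densities $p+\lambda2^{-l(\beta+1/2)}\psi_{lk}$ belong to $\mathcal P_\beta$ and are at distance $\gtrsim\varepsilon_{n,\beta}$ from $p$. The $\chi^2$-divergence of the average of their product laws from $P^n$ is at most $N^{-1}(en)^{\lambda^2/\kappa}$. This tends to zero if $\lambda^2<\kappa/(2\bar\beta+1)$. ∎

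For comparison, Naulet [2022] obtains this rate for $\beta>1/2$ and smooth log densities, with an explicit prior that depends on $n$.

**Example 4.1** ($L_2$-loss). The penalized projection estimator of Birgé and Massart [1997] satisfies

$$
P^n\|T_n-p\|_2^2\lesssim\min_{2^J\le n}\Big(\sum_{l\ge J}w_l^2(p)+2^J/n\Big),
$$

uniformly on $\mathcal P$. By Corollary 2.1, one prior contracts in $L_2$ at the exact rate $n^{-\beta/(2\beta+1)}$ on $\mathcal P_\beta$, for all real $\beta\ge\underline\beta$.

**Example 4.2** (Several targets). Take $\mathcal P=\mathcal P_\beta$. By Theorem 2.2, one posterior attains all of the following rates:

- $\varepsilon_{n,\beta}$ in the supremum norm;
- $n^{-\beta/(2\beta+1)}$ in $L_2$;
- $n^{-1/2}$ for the distribution function, in the Kolmogorov distance;
- $n^{-4\beta/(4\beta+1)}\vee n^{-1/2}$ for $\int p^2$.

For the last item use the $U$-statistic of Laurent [1996], which has bias $\lesssim2^{-2J\beta}$ and variance $\lesssim1/n+2^J/n^2$.

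## 5. Two Counterexamples

Both examples concern the model $\{N(\theta,1):\theta\in\Theta\}$ with loss $|\theta-\theta_0|$.

**Example 5.1** (Compactness cannot be weakened to total boundedness). Let $\Theta=\mathbb Q\cap[0,1]$ and $\varepsilon_n=n^{-1/2}$, so that (2.2) holds. Any prior has an atom $\theta_*$. By Doob's theorem the posterior mass of $\{\theta_*\}$ tends to one under $\theta_*$. By contiguity the same is true under rationals $\theta_n$ with $\sqrt n|\theta_n-\theta_*|\to2x$. Thus the supremum over $n$ and $\theta_0$ of the left side of (2.3) equals one for every $x$.

**Example 5.2** (The moment cannot be weakened to tightness). Let $\Theta=[0,1]$ and $M_n=(\log\log(e^en))^{1/4}$. Consider the regular rate

$$
\varepsilon_n(0)=1/n,\qquad \varepsilon_n(\theta)=M_n/\sqrt n\quad(\theta>0).
$$

The error of Hodges' estimator $\bar X_n1\{\bar X_n>M_n/\sqrt n\}$, divided by $\varepsilon_n(\theta)$, is tight uniformly in $n$ and $\theta$. A direct computation shows the same for a draw from the posterior under the $n$-dependent prior proportional to $M_nn^{-1/2}\delta_0$ plus Lebesgue measure. We show that no fixed prior has this property.

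Suppose that $\Pi$ has it, and put $F(t)=\Pi[0,t]$, which must be positive for $t>0$. Under $\theta_0=0$ the posterior concentrates on $[0,n^{-3/4}]$, while likelihood ratios within $[0,n^{-1/2}]$ are $O_P(1)$. Therefore

$$
F(n^{-1/2})\le2F(n^{-3/4})\quad\text{for large }n. \tag{5.1}
$$

Under $\theta_m=M_m^{3/2}/\sqrt m$ the posterior given $X^m$ concentrates on $I_m=(\theta_m/2,2\theta_m)$. Likelihood ratios within $[0,2\theta_m]$ are at most $e^{O(M_m^3)}=(\log m)^{o(1)}$, with probability tending to one. Hence

$$
\Pi(I_m)\ge(\log m)^{-o(1)}F(m^{-1/2}).
$$

Let $m$ range over the powers of 32 in $[n^{5/4},n^{3/2}]$. For large $n$ the intervals $I_m$ are disjoint and contained in $[0,n^{-1/2}]$. Summation gives $F(n^{-1/2})\ge(\log n)^{1-o(1)}F(n^{-3/4})$, contradicting (5.1).

## 6. Proof of the main theorems

Passing to an equivalent measure, we assume that $\mu$ is a probability measure. In this section $P$ denotes the law of the whole sequence of observations. The symbol $\mathbb E_\pi$ denotes expectation when $p$ is first drawn from $\pi$ and the observations are then drawn from $p$.

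The two lemmas below use the following data:

- integers $1=n_0<n_1<\cdots$ with $n_{k+1}\ge2^{10}n_k$, and the $\sigma$-fields $\mathcal G_k=\sigma(X^{n_k})$;
- functions $e_k$ on $\mathcal P$ with $e_0=1$ and $4\le e_k/e_{k+1}\le D$;
- $\mathcal G_m$-measurable statistics $\Delta_m\ge0$ with $\Delta_0=1$ and $P\Delta_m^q\le C_0e_m(p)^q$ for all $m$ and $p$, where $0<q\le1$.

Put $C_1=(2C_0)^{1/q}$ and $\Gamma=16^{1/q}D$, and define $a\in(0,1)$ by $\Gamma^a=2$.

Given a finitely supported prior $\pi$, call $(Z,\Phi)$ *admissible at $j$* if $Z$ is a $\mathcal G_j$-measurable statistic with values in $[0,1]$, the number $\Phi$ is at least $8^{-j}$, and

$$
\int(PZ^2)^{1/2}\,P(\Delta_m\ge t)^{1/2}\,d\pi(p)\le\Phi\,(3^mt)^{-a},\qquad m>j,\quad t>0. \tag{6.1}
$$

By the Cauchy–Schwarz inequality this implies

$$
\mathbb E_\pi Z1\{\Delta_m\ge t\}\le\Phi\,(3^mt)^{-a},\qquad m>j,\quad t>0. \tag{6.2}
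$$

**Lemma 6.1.** *Let $\pi$ have finite support $S$. For $j\ge0$, $i\ge1$ and $0<r\le C_14^{-j}$ let $E_{j,i}(r)\in\mathcal G_{j+i}$ be events that are nonincreasing in $r$. Suppose that*

$$
\mathbb E_\pi Z1_{E_{j,i}(r)}\le C_2\,2^{-16i}\,\Phi\,(3^jr)^{-a} \tag{6.3}
$$

*whenever $(Z,\Phi)$ is admissible at $j$. Then there exists $p\in S$ such that*

$$
P\Big(E_{j,i}\big(C_1e_j(p)\big)\Big)\le2\cdot16^{-i},\qquad j\ge0,\quad i\ge I. \tag{6.4}
$$

*The integer $I$ depends only on $a$ and $C_2$.*

The bound in (6.4) does not decrease with $j$, so a plain union bound over sample sizes cannot give it. Instead we construct penalties $V_s$ that record the failures up to a given time. They can be estimated accurately from a longer sample, so points with a large penalty have little influence on what happens later. The penalties also include *certificates*, which show that the rate at the points retained is not too fast.

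*Proof.* Constants implicit in $\lesssim$ depend only on $a$ and $C_2$. The integer $I\ge1$ will be chosen large.

*Step 1: certificates.* A certificate is a triple $c=(m,h,t)$, with integers $m\ge0$, $h\ge I$ and a real $t>0$. Define

$$
W_c=\{p\in S:P(\Delta_m\ge t)\ge16^{-h}\},\qquad l(c)=m+h,
$$

$$
\rho(c)=t\,\Gamma^{-h},\qquad v(c)=\big(3^{l(c)}\rho(c)\big)^a.
$$

Markov's inequality and $e_m\le D^he_{m+h}$ show that

$$
P(\Delta_m\ge t)\ge\tfrac12\,16^{-h}\quad\Longrightarrow\quad4^{l(c)-j}\rho(c)\le C_1e_j(p)\ \text{ for all }j\le l(c). \tag{6.5}
$$

In particular $v(c)\le C_1^a$ if $W_c$ is nonempty. The successor $c^+=(m,h+1,t)$ satisfies

$$
W_{c^+}\supset W_c,\qquad l(c^+)=l(c)+1,\qquad v(c^+)\ge v(c)/2. \tag{6.6}
$$

*Step 2: the construction.* Start with $l_0=0$ and $V_0=0$. Given an integer $l_s$ and a function $V_s:S\to[0,\infty)$, put

$$
\Phi_s=\sup\Big\{v(c)\,e^{-u}\,\pi\big(W_c\cap\{V_s\le u\}\big):\ u\ge0,\ l(c)>l_s\Big\}. \tag{6.7}
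$$

This is finite, and Step 4 will show that it is positive. Choose $c_s=(m,h,t)$ and $u_s$ that attain at least half of the supremum, and set

$$
G_s=W_{c_s}\cap\{V_s\le u_s\},\qquad l_{s+1}=l(c_s),
$$

$$
N_s=\{(j,i):\ j\ge0,\ i\ge I,\ l_s<j+2i\le l_{s+1}\}.
$$

For $(j,i)\in N_s$ let $r_{j,i}=4^{l_{s+1}-j}\rho(c_s)$. By (6.5), $r_{j,i}\le C_14^{-j}$. Finally define

$$
H_s(p)=\big(1-16^hP(\Delta_m\ge t)\big)_++\sum_{(j,i)\in N_s}\Big(16^iP\big(E_{j,i}(r_{j,i})\big)-1\Big)_+,
$$

$$
V_{s+1}=2(V_s-u_s)_++24H_s. \tag{6.8}
$$

*Step 3: estimating the penalties.* For $n\ge n_{l_s}$ define a statistic $\hat V_s\ge0$ by the same recursion. In it, replace every probability $P(E)$ of an event $E\in\mathcal G_k$ by the frequency of $E$ in $\lfloor n/n_k\rfloor$ disjoint blocks of $n_k$ observations. Let $\|Y\|=\inf\{y>0:Pe^{|Y|/y}\le2\}$ be the exponential Orlicz norm. By Hoeffding's inequality the error of such a frequency has norm $\lesssim\sqrt{n_k/n}$.

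Each term of $H_s$ involves an event in some $\mathcal G_k$ and a multiplier $16^i$, with $i\ge I$ and $k\le l_{s+1}-i$. At most two terms belong to a given pair $(k,i)$. Since $\sqrt{n_{k+1}/n_k}\ge32$, we obtain for $n\ge n_{l_{s+1}}$ that

$$
\|\hat H_s-H_s(p)\|\lesssim\sum_{i\ge I}16^i\sum_{k\le l_{s+1}-i}\sqrt{n_k/n}\lesssim2^{-I}\sqrt{n_{l_{s+1}}/n}.
$$

The recursion (6.8) at most doubles the previous error, whereas $\sqrt{n_{l_s}}$ grows by a factor of at least 32. For large $I$, induction therefore gives

$$
\|\hat V_s-V_s(p)\|\le\tfrac14\sqrt{n_{l_s}/n}\le\tfrac14,\qquad n\ge n_{l_s},\quad p\in S. \tag{6.9}
$$

*Step 4: half of $G_s$ incurs no new penalty.* We prove by induction that

$$
\pi\big(G_s\cap\{H_s=0\}\big)\ge\tfrac12\pi(G_s). \tag{6.10}
$$

Assume this for all indices $k<s$. The certificate $(0,I,1)$ shows that $\Phi_0\ge2^{-I}$, and $V_0=0$ implies $u_0\le\log2$. For $k<s$ the function $V_{k+1}$ vanishes on $G_k\cap\{H_k=0\}$. Taking $c_k^+$ and $u=0$ in (6.7) and using (6.6), we find

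$$
\Phi_{k+1}\ge\tfrac14v(c_k)\pi(G_k)\ge\tfrac18e^{u_k}\Phi_k. \tag{6.11}
$$

On the other hand, $\{V_{k+1}\le u\}\subset\{V_k\le u_k+u/2\}$. Comparing the choice made at stage $k+1$ with the definition of $\Phi_k$ gives

$$
\tfrac12\Phi_{k+1}\le e^{u_k-u_{k+1}/2}\,\Phi_k\le8e^{-u_{k+1}/2}\,\Phi_{k+1}.
$$

Thus $u_{k+1}\le2\log16<6$. Consequently, for all $k\le s$,

$$
u_k\le6,\qquad\Phi_k\ge2^{-I}8^{-k},\qquad\{V_{k+1}\le12\}\subset\{V_k\le12\}. \tag{6.12}
$$

Fix $(j,i)\in N_s$, and let $k$ be the largest index with $l_k\le j$. Then $k\le\min(j,s)$. Also $s-k\le2i$, because $l_{k+1},\dots,l_s$ are distinct integers between $j$ and $j+2i$. Compute $\hat V_k$ from $n_j$ observations and put $Z=\exp(-2\hat V_k)$. By (6.9),

$$
PZ^2\le2e^{-4V_k(p)},\qquad PZ^{-1}\le2e^{2V_k(p)}. \tag{6.13}
$$

We claim that $(Z,\,6\cdot2^I\Phi_k)$ is admissible at $j$. The lower bound on the second component follows from (6.12). Any certificate $c=(m,h,t)$ with $m>j$ has $l(c)>l_k$, so (6.7) gives

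$$
\int_{W_c}e^{-2V_k}\,d\pi=\int_0^\infty2e^{-2u}\,\pi\big(W_c\cap\{V_k\le u\}\big)\,du\le\frac{2\Phi_k}{v(c)}\le2^{h+1}\Phi_k(3^mt)^{-a}.
$$

For $y\in[0,1]$ we have $\sqrt y\le\sum_{h\ge I}4^{I-h}1\{y\ge16^{-h}\}$. Hence the left side of (6.1) is at most

$$
\sqrt2\sum_{h\ge I}4^{I-h}2^{h+1}\,\Phi_k(3^mt)^{-a}\le6\cdot2^I\Phi_k(3^mt)^{-a}.
$$

This proves the claim.

Write $E=E_{j,i}(r_{j,i})$. On $G_s$ we have $V_k\le12$ by (6.12). The Cauchy–Schwarz inequality and (6.13) therefore give $P(E)^2\le2e^{24}P(Z1_E)$ for $p\in G_s$. By (6.11) and the choice of $c_s$,

$$
\Phi_k\le8^{2i}\Phi_s\le2\cdot2^{6i}\,v(c_s)\pi(G_s).
$$

Now apply (6.3), using $2^I\le2^i$:

$$
\int_{G_s}P(E)^2\,d\pi\lesssim2^{-9i}\,\frac{v(c_s)}{(3^jr_{j,i})^a}\,\pi(G_s)=2^{-9i}(3/4)^{a(l_{s+1}-j)}\,\pi(G_s).
$$

The first term of $H_s$ vanishes on $G_s$, and the term indexed by $(j,i)$ vanishes unless $P(E)^2>2^{-8i}$. Markov's inequality yields

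$$
\pi\big(G_s\cap\{H_s>0\}\big)\lesssim\sum_{i\ge I}\ \sum_{j\le l_{s+1}}2^{-i}(3/4)^{a(l_{s+1}-j)}\,\pi(G_s)\lesssim2^{-I}\pi(G_s).
$$

For large $I$ this proves (6.10).

*Step 5: conclusion.* By (6.10) and (6.12), the sets $\{V_s\le12\}$ are nonempty and decreasing. Since $S$ is finite, they have a common point $p$. By (6.8), $H_s(p)\le1/2$ for every $s$.

Every pair $(j,i)$ with $i\ge I$ belongs to some $N_s$, because $l_s\uparrow\infty$. The bound on the first term of $H_s(p)$ and (6.5) give $r_{j,i}\le C_1e_j(p)$. The bound on the term indexed by $(j,i)$ gives $P(E_{j,i}(r_{j,i}))\le\frac32\,16^{-i}$. Monotonicity in $r$ now yields (6.4). ∎

**Lemma 6.2.** *Suppose that events $E^\pi_{j,i}(r)$ are given for every prior $\pi$. Assume that they satisfy the conditions of Lemma 6.1, with a common constant $C_2$, whenever $\pi$ has finite support. Assume also that $\pi\mapsto P(E^\pi_{j,i}(r))$ is lower semicontinuous in the weak topology, for every $p\in\mathcal P$. Then there are a prior $\Pi$ and an integer $I$ such that the events $E^\Pi_{j,i}(r)$ satisfy (6.4) for every $p\in\mathcal P$. Moreover $P(m_\Pi^n=0)=0$ for all $n$ and $p\in\mathcal P$.*

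*Proof.* Let $O^\pi_{j,i}=\{m_\pi^{n_j}<8^{-j}2^{-16i}\}$. Since $\mu$ is a probability measure, every pair admissible at $j$ satisfies

$$
\mathbb E_\pi Z1_{O^\pi_{j,i}}\le8^{-j}2^{-16i}\le C_1^a\,2^{-16i}\,\Phi\,(3^jr)^{-a},\qquad r\le C_14^{-j}.
$$

So Lemma 6.1 applies to the events $E^\pi_{j,i}(r)\cup O^\pi_{j,i}$, with $I$ independent of $\pi$.

Let $K_p$ be the set of priors $\pi$ for which both $P(E^\pi_{j,i}(C_1e_j(p)))$ and $P(O^\pi_{j,i})$ are at most $2\cdot16^{-i}$, for all $j\ge0$ and $i\ge I$. This set is weakly closed, by assumption and Lemma 7.1. By Lemma 6.1, every finitely supported prior belongs to $K_p$ for some $p$ in its own support.

We use the lemma of Knaster, Kuratowski and Mazurkiewicz [1929]: closed sets indexed by the vertices of a simplex have a common point if every face is covered by the sets indexed by its vertices. Applied to the simplex of priors on a finite set $S\subset\mathcal P$, it gives $\bigcap_{p\in S}K_p\ne\emptyset$. The priors on $\mathcal P$ form a weakly compact set, so there exists $\Pi\in\bigcap_{p\in\mathcal P}K_p$.

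Letting $i\to\infty$ shows that $m_\Pi^{n_j}>0$ almost surely under every $p$. This implies $m_\Pi^n>0$ for all $n\le n_j$. ∎

*Proof of Theorem 2.1.* Assume (i). By Jensen's inequality we may take $q\le1$. Keep every tenth term of the sequence in (2.1), enlarge $D$ accordingly, and set

$$
e_k=\varepsilon_{n_k},\qquad\Delta_0=1,\qquad\Delta_m=d(T_{n_{m-1}},T_{n_m})\quad(m\ge1).
$$

These data have the required properties, by (2.2) and the triangle inequality. By the Borel–Cantelli lemma $d(T_{n_m},p)\to0$ almost surely under $P$, and hence

$$
d(p,T_{n_j})\le\sum_{m>j}\Delta_m\quad\text{almost surely.} \tag{6.14}
$$

Put $M=\Gamma^{20}$, so that $M^a=2^{20}$, and define

$$
E^\pi_{j,i}(r)=\Big\{\pi\big(p:d(p,T_{n_j})>M^ir\mid X^n\big)>16^{-i}\ \text{ for some }n\in[n_j,n_{j+1}]\Big\}. \tag{6.15}
$$

Under the joint law of $p$ and the data, these posterior probabilities form a martingale in $n\ge n_j$. Doob's maximal inequality, applied conditionally on $\mathcal G_j$, together with (6.14) and (6.2), gives

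$$
\begin{aligned}
\mathbb E_\pi Z1_{E^\pi_{j,i}(r)}&\le16^i\,\mathbb E_\pi Z1\{d(p,T_{n_j})>M^ir\}\\
&\le16^i\sum_{m>j}\mathbb E_\pi Z1\{\Delta_m\ge2^{j-m}M^ir\}\\
&\le2^{-16i}\,\Phi\,(3^jr)^{-a}\sum_{k\ge1}(2/3)^{ak}.
\end{aligned}
$$

Thus (6.3) holds. Lower semicontinuity follows from Lemma 7.1. Let $\Pi$ be the prior given by Lemma 6.2.

For $n\in[n_j,n_{j+1}]$ we have $e_j(p_0)\le D\varepsilon_n(p_0)$. Also $P_0(d(T_{n_j},p_0)>M^ie_j(p_0))\lesssim M^{-qi}\le16^{-i}$. Combining these with (6.4), we obtain for every $i\ge I$ that

$$
P_0\,\Pi\big(p:d(p,p_0)>(C_1+1)DM^i\varepsilon_n(p_0)\mid X^n\big)\lesssim16^{-i}.
$$

This is (2.3), with $\tau=\log16/\log M$.

Conversely, assume (ii). Let $b_n(f)$ be the infimum of the radii $b$ for which $\Pi(B(f,b)\mid X^n)>1/2$. This function of $f$ is 1-Lipschitz for $d$. Using a countable dense subset of $\mathcal P$, choose $T_n$ measurably with

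$$
b_n(T_n)\le\inf_fb_n(f)+\inf_p\varepsilon_n(p).
$$

Two sets of posterior mass above $1/2$ intersect, so $d(T_n,p_0)\le2b_n(p_0)+\varepsilon_n(p_0)$. By (2.3), $P_0(b_n(p_0)>x\varepsilon_n(p_0))\le2Cx^{-\tau}$. Hence (2.2) holds for every $q<\tau$. ∎

*Proof of Theorem 2.2.* Take $n_j=2^{10j}$, $e_m=\Delta_m=4^{-m}$, $D=4$ and $q=C_0=1$. With $m=j+1$ and $t=4^{-j-1}$, (6.1) gives

$$
\int(PZ^2)^{1/2}\,d\pi\le\Phi\,(4/3)^{a(j+1)}\lesssim\Phi\,(3^jr)^{-a},\qquad r\le C_14^{-j}.
$$

Choose $M_i$ such that $P(d_k(T_{n,k},p)>M_i\delta_{n,k})\le2^{-42i}$ for all $n$, all $p$ and all $k\le i$. For every $r$, let $E^\pi_{j,i}(r)$ be the event that

$$
\pi\big(p:d_k(p,T_{n_j,k})>M_i\delta_{n_j,k}\mid X^n\big)>16^{-i}
$$

for some $k\le i$ and some $n\in[n_j,n_{j+1}]$. The maximal inequality and the Cauchy–Schwarz inequality bound $\mathbb E_\pi Z1_{E^\pi_{j,i}(r)}$ by $i\,16^i2^{-21i}\int(PZ^2)^{1/2}d\pi$. So (6.3) holds.

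Lemmas 6.2 and 7.1 now give a prior such that, for $i\ge\max(k,I)$ and $n\in[n_j,n_{j+1}]$,

$$
P_0\,\Pi\big(p:d_k(p,p_0)>2M_i\delta_{n_j,k}\mid X^n\big)\le4\cdot16^{-i}.
$$

For each $k$ the ratios $\delta_{n_j,k}/\delta_{n,k}$ are bounded, and the theorem follows. ∎

*Proof of Theorem 3.1.* Proceed as for Theorem 2.1, but with $\Delta_m=d(T_{n_{m-1}},T_{n_m})+R_{n_{m-1}}$. We add a second family of events, on which the posterior later abandons a ball that it once found credible.

Put $\gamma_i=2^{-19i}$. Let $F^\pi_{j,i}(r)$ be the event that $R_{n_j}\ge2^{-i}r$ and

$$
\pi\big(B(f,b)\mid X^n\big)>1-\gamma_i,\qquad\pi\big(p:d(p,f)>3b\mid X^{n_{j+i}}\big)>\tfrac12 \tag{6.16}
$$

for some $n\in[n_j,n_{j+1}]$, some $f\in\mathcal P$, and some $b=2^hR_{n_j}$ with $h\in\{-i,\dots,i\}$. The centres satisfying (6.16) form an open set, so $f$ can be restricted to a countable dense set, and Lemma 7.1 applies.

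Fix $h$. Let $\sigma$ be the first $n\in[n_j,n_{j+1}]$ at which some ball of radius $b$ has posterior mass above $1-\gamma_i$, and let $B$ be the first such ball. If there is no such $n$, then (6.16) fails. Otherwise the posterior mass of the complement of $B$ is, from time $\sigma$ on, a martingale that starts below $\gamma_i$. With conditional probability at least $1-2\gamma_i$ it stays below $1/2$. In that case every ball $B(f,b)$ satisfying the first inequality of (6.16) meets $B$. Then $B\subset B(f,3b)$, and the second inequality fails.

Summing over $h$ and using (6.2), we obtain

$$
\mathbb E_\pi Z1_{F^\pi_{j,i}(r)}\le2(2i+1)\gamma_i\,\mathbb E_\pi Z1\{\Delta_{j+1}\ge2^{-i}r\}\le2\cdot2^{-16i}\,\Phi\,(3^jr)^{-a}.
$$

Apply Lemma 6.2 to the unions of these events with the events (6.15). The resulting prior $\Pi$ satisfies (2.3), as before.

*Claim.* For all $\delta,\eta>0$ there is $\gamma>0$ such that the following holds for all $p_0\in\mathcal P$, $j\ge0$ and $n\in[n_j,n_{j+1}]$. With $P_0$-probability at least $1-\delta$, either $R_{n_j}<\eta\varepsilon_n(p_0)$, or every $\gamma$-credible ball $B(f,b)$ satisfies $d(f,p_0)\le6b+\eta\varepsilon_n(p_0)$.

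To prove this, write $\varepsilon=\varepsilon_n(p_0)$ and $R=R_{n_j}$, and note that $e_{j+i}(p_0)\le4^{1-i}\varepsilon$. By (3.1) and (2.3) there is $x$, depending only on $\delta$, such that for each $i\ge1$ the following hold together with probability at least $1-\delta/2$:

$$
R\le x\varepsilon,\qquad\Pi\big(B(p_0,x\varepsilon)\mid X^n\big)>\tfrac12,\qquad\Pi\big(B(p_0,4^{1-i}x\varepsilon)\mid X^{n_{j+i}}\big)>\tfrac12.
$$

Choose $i\ge I$ with $2\cdot16^{-i}\le\delta/2$ and $2^{-i}\max(C_1D,7x)\le\eta$, and take $\gamma=\gamma_i$. Outside a further event of probability $\delta/2$, the event $F^\Pi_{j,i}(C_1e_j(p_0))$ does not occur. Suppose that $R\ge\eta\varepsilon$. Then $R\ge2^{-i}C_1e_j(p_0)$, so (6.16) is excluded.

Let $B(f,b)$ be $\gamma$-credible. If $b\ge2^iR$, then $b\ge x\varepsilon$, and $d(f,p_0)\le b+x\varepsilon\le2b$. Otherwise let $b'$ be the smallest number $2^hR\ge b$ with $|h|\le i$, so that $b'\le2b+2^{-i}x\varepsilon$. The closed ball of radius $3b'$ around $f$ has posterior mass at least $1/2$ at time $n_{j+i}$. Therefore

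$$
d(f,p_0)\le3b'+4^{1-i}x\varepsilon\le6b+\eta\varepsilon.
$$

This proves the claim. Assertion (i) follows from the claim and (3.2), since $\varepsilon_n\le\varepsilon_{n_j}$ and $\eta$ may be decreased.

For (ii), choose $\eta\le1$ such that, for large $n$ and all $p_0\in\mathcal Q$, local sharpness holds with $(\delta,\eta)$ and $P_0(R<\eta\varepsilon)\le\delta$. Apply the claim with $\eta'=\eta^2/50$, and consider the event

$$
N=\big\{R\ge\eta\varepsilon\ \text{ and }\ B(p_0,8\eta'\varepsilon)\text{ is $\gamma$-credible}\big\}.
$$

Every alternative $p_1$ in (3.3) satisfies $\eta'\varepsilon_n(p_1)\le\eta\varepsilon$ and

$$
48\eta'\varepsilon+\eta'\varepsilon_n(p_1)<\eta\varepsilon\le d(p_0,p_1).
$$

The claim, applied at $p_1$, gives $P_1(N)\le\delta$. Hence $P_0(N)\le2\delta$.

Thus, outside an event of $P_0$-probability at most $4\delta$, we have $R\ge\eta\varepsilon$, the event $N$ fails, and every $\gamma$-credible ball satisfies $d(f,p_0)\le6b+\eta'\varepsilon$. Such a ball must have $b>\eta'\varepsilon$, since otherwise it would lie in $B(p_0,8\eta'\varepsilon)$ and $N$ would occur. It follows that $d(f,p_0)<7b$. As $\delta$ is arbitrary, this proves (ii). ∎

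## 7. Technical proofs and complements

In the events used above, an inequality about a posterior probability is regarded as false when the corresponding marginal density is zero or infinite.

**Lemma 7.1.** *For $p\in\mathcal P$, the map $\pi\mapsto P(E^\pi)$ is weakly lower semicontinuous in each of the following cases.*

*(a) $E^\pi=\{m_\pi^n<y\}$.*

*(b) $E^\pi$ is a countable union of events, each the intersection of an event not depending on $\pi$ with finitely many events $\{\pi(U\mid X^n)>y\}$. Here the sets $U\subset\mathcal P$ are open, and may depend measurably on the data but not on $\pi$.*

*Proof.* The weak topology on the priors is metrizable, so let $\pi_k\to\pi$. For $g\in C(\mathcal P)$ the map $p\mapsto g(p)p^{\otimes n}$ is continuous from the compact set $\mathcal P$ into $L_1(\mu^n)$. By a partition of unity it is a uniform limit of finite sums $\sum_rg_r(p)f_r$, with $g_r\in C(\mathcal P)$ and $f_r\in L_1(\mu^n)$. Hence

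$$
\int g(p)\,p^{\otimes n}\,d\pi_k(p)\to\int g(p)\,p^{\otimes n}\,d\pi(p)\quad\text{in }L_1(\mu^n).
$$

Every subsequence has a further subsequence along which this convergence holds almost everywhere, simultaneously for all $n$ and for all $g$ in a countable dense subset of $C(\mathcal P)$ containing the constant 1. Along it, for $\mu^\infty$-almost every data sequence, the marginal densities converge, and the posteriors converge weakly whenever $m_\pi^n>0$.

By the portmanteau theorem, $1_{E^\pi}\le\liminf_k1_{E^{\pi_k}}$ outside the exceptional set, in both cases. The exceptional set is a countable union of null sets that each depend on finitely many observations, so it is also $P$-null. Fatou's lemma completes the proof. ∎
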